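\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{{\rm GL}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\barS}{{\bar S}}
\newcommand{\barA}{{\bar A}}
\newcommand{\barlambda}{{\bar\lambda}}
\newcommand{\tbw}{{\textstyle\bigwedge}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\centerline{\bf Composition Factors of Tensor Products of Two Symmetric Powers}
\centerline{\bf via the Capelli Identity}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Let $E$ be the natural module of a general linear group over an algebraically
closed field of characteristic $p>0$. We give a short proof of the theorem of
Donkin and Geranios that lists the composition factors of $S(E)\otimes S(E)$.
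A Capelli identity imposes congruences on the highest weight of a composition
factor, and a character identity at a root of unity shows that the required
factors occur. The argument treats all primes and all ranks alike. The deepest
result it quotes is Steinberg's tensor product theorem.

\section*{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$ and let $E$ be
the natural module for $G=\GL_n(K)$. The composition factors of the symmetric
algebra $S(E)$ are known from the work of Krop, \cite{Krop}, and Sullivan,
\cite{Sul}. Those of $S(E)\otimes S(E)$ were found by Donkin and Geranios,
\cite{DG1}, Theorems 3.6 and 3.7. The simple module $L(\lambda)$ occurs exactly
when $\lambda$ is ``standard'', a condition on the digits of its base $p$
expansion, and it then factors uniquely into twists of ``primitive'' modules.
We prove this theorem in full.

The proof in \cite{DG1}, the only one known to us, has two long ingredients.
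The first is the classification in \cite{DG2} of the composition factors of
tensor powers of the truncated symmetric algebra $\barS(E)$, which goes through
the Mullineux involution. The second is a case analysis of the composition
factors of $\barS(E)\otimes\barS(E)\otimes\tbw(E)$, by means of cores,
injective modules and removal of nodes. We use neither. The lowest digit of
$\lambda$ is determined by the residues of the entries of $\lambda$ modulo $p$,
and these residues can be read off from the action of the Lie algebra. A
$3\times3$ Capelli determinant annihilates $S(E)\otimes S(E)$, and a product of
two such determinants annihilates $S(E)\otimes S(E)\otimes\tbw(E)$. Evaluation
on a highest weight vector then gives congruences which are easy to solve.

From \cite{DG1} and \cite{DG2} we keep the terminology, the idea of factoring
the character of $S(E)$ through $\barS(E)$, and the regrouping of digits in the
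first half of the proof of Theorem \ref{main}. We derive the Capelli identity,
\cite{Cap}, by the exterior algebra method of Noumi, Umeda and Wakayama,
\cite{NUW}, \cite{Um}. Our product of two determinants is modelled on the higher
Capelli identities of Okounkov, \cite{Ok}, for the shape $(2,2,2)$; for super
versions of those identities see Nazarov, \cite{Naz}. The evaluation at a root
of unity is in the spirit of the use of Verlinde's formula by Mathieu and
Papadopoulo, \cite{MP}. Roots of unity are also applied to truncated symmetric
functions, for a different purpose, in \cite{JL}. No result from any of these
papers is assumed.

The paper is arranged as follows. Section 1 fixes notation and relates a
partition to the partition obtained by deleting its lowest digit. Section 2
contains the two calculations and uses them to find the possible digits.
Section 3 assembles the digits and proves the theorem.

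\section{Generalities on good and special partitions}

We fix $n\geq1$ and a basis $e_1,\ldots,e_n$ of $E$. Partitions have at most $n$
parts and are regarded as weights of $G$, with the dominance order. Exponents
indicate repeated parts, so that $(p-2)^kab$ consists of $k$ parts $p-2$
followed by $a$ and $b$. We put $\omega_s=1^s$ for $0\leq s\leq n$.
Congruences are modulo $p$.

A partition $\lambda$ is {\it restricted} if $\lambda_i-\lambda_{i+1}<p$ for
$1\leq i\leq n$, where $\lambda_{n+1}=0$. The entries of a restricted partition
can be recovered from their residues, working upwards from the last one. Every
partition is uniquely $\lambda=\lambda^0+p\barlambda$ with $\lambda^0$
restricted and $\barlambda$ a partition. Iterating, we get
$\lambda=\sum_{i\geq0}p^i\lambda^i$ with restricted partitions $\lambda^i$, the
{\it digits} of $\lambda$.

Let $L(\lambda)$ be the simple module of highest weight $\lambda$ and let $F$
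denote the Frobenius twist. We write characters in the variables
$z_1,\ldots,z_n$. We need the following standard facts, for which see
\cite{Jan}, II, Chapter 2 and 3.17.

\begin{itemize}
\item[(F1)] The weight $\lambda$ has multiplicity one in $L(\lambda)$ and all
other weights are smaller. Hence the characters $\ch L(\lambda)$ form a basis of
the symmetric polynomials, and a maximal weight of a finite dimensional module
is the highest weight of a composition factor. Also $L(\omega_s)=\tbw^sE$.

\item[(F2)] Let $\alpha$ be the $i$th simple root. If
$0\leq t\leq\lambda_i-\lambda_{i+1}<p$ then $\lambda-t\alpha$ has multiplicity
one in $L(\lambda)$. (This is a statement about ${\rm SL}_2$.)

\item[(F3)] (Steinberg's tensor product theorem.)
$L(\lambda^0+p\barlambda)\cong L(\lambda^0)\otimes L(\barlambda)^F$.
\end{itemize}

Let $\barS(E)=S(E)/(e_1^p,\ldots,e_n^p)$. For $c\in\{0,1\}$ put
$$A_c=S(E)\otimes S(E)\otimes\tbw(E)^{\otimes c},\qquad
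\barA_c=\barS(E)\otimes\barS(E)\otimes\tbw(E)^{\otimes c}.$$
Characters and composition factors of these modules are taken degree by degree.

\begin{definition}
A partition $\lambda$ is $(2,c)$-good if $L(\lambda)$ is a composition factor of
$A_c$. We abbreviate $(2,0)$-good to good. We call $\lambda$ special if
$L(\lambda)$ is a composition factor of $\barA_0$.
\end{definition}

In \cite{DG1} good and special partitions are called $2$-good and $2$-special.
Clearly special implies good, and good implies $(2,1)$-good.

\begin{lemma}\label{carry}
(i) If $\sigma$ is special and $\tau$ is good then $\sigma+p\tau$ is good.

(ii) Let $\lambda=\lambda^0+p\barlambda$ be $(2,c)$-good, where $c\in\{0,1\}$.
Then $\barlambda$ is $(2,1)$-good. If $\barlambda$ is not good then
$\lambda^0_1\leq p-2+c$.
\end{lemma}

\begin{proof}
We have $\ch S(E)=\prod_i(1-z_i)^{-1}$ and
$\ch\barS(E)=\prod_i(1-z_i^p)/(1-z_i)$, so that
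$\ch A_c=\ch\barA_c\cdot\ch A_0^F$. Thus the composition factors of $A_c$ are
those of the modules $L(\sigma)\otimes L(\tau)^F$, where $L(\sigma)$ is a
composition factor of $\barA_c$ and $\tau$ is good. Such a module has highest
weight $\sigma+p\tau$, which gives (i).

For (ii), choose $\sigma$ and $\tau$ so that $L(\lambda)$ occurs in
$L(\sigma)\otimes L(\tau)^F$. The weights of $\barA_c$ have entries at most
$2p-2+c<2p$, so $\sigma=\sigma^0+p\omega_s$ for some $s\geq0$. By (F3),
$$L(\sigma)\otimes L(\tau)^F\cong
L(\sigma^0)\otimes\bigl(\tbw^sE\otimes L(\tau)\bigr)^F.$$
By (F3) again, $\lambda^0=\sigma^0$ and $L(\barlambda)$ occurs in
$\tbw^sE\otimes L(\tau)$. Hence $\barlambda$ is $(2,1)$-good. If it is not good
then $s>0$, and so $\lambda^0_1=\sigma_1-p\leq p-2+c$.
\end{proof}

\section{The determination of the digits}

The following notions are those of \cite{DG1}, Definition 3.1.

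\begin{definition}
(i) The beginning terms are the partitions $(p-2)^kab$ with $k\geq0$ and
$p-2\geq a\geq b\geq0$.

(ii) The middle terms are the partitions $\beta+\omega_s$, with $\beta$ a
beginning term and $s\geq1$, that are not themselves beginning terms.

(iii) The end terms are the restricted partitions $\mu+\omega_s$, with $\mu$
special and $s\geq1$, that are not themselves special.
\end{definition}

Beginning and middle terms have first entry less than $p$, so all three kinds of
term are restricted.

\begin{lemma}\label{exist}
If $\beta$ is a beginning term and $0\leq s\leq n$ then $\beta+p\omega_s$ is
special.
\end{lemma}

\begin{proof}
Let $q\in\mathbb C$ be a primitive $2p$th root of unity and put
$[j]=(q^j-q^{-j})/(q-q^{-1})$. Then $[j+p]=-[j]$, $[1]=[p-1]=1$, and $[j]=0$
exactly when $p$ divides $j$. Hence
$$g(z)=\frac{1+z^p}{(1-qz)(1-q^{-1}z)}=(1+z^p)\sum_{j\geq0}[j+1]z^j
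=\sum_{j=0}^{p-2}[j+1]z^j.$$
By (F1) we may write $\Gamma=g(z_1)\cdots g(z_n)$ as
$\sum_\mu\kappa_\mu\,\ch L(\mu)$, where $\kappa_\mu\in\mathbb C$ and the sum is
over the partitions with $\mu_1\leq p-2$. These are restricted. Using $q^p=-1$
and then (F3), we obtain
$$\sum_{i,j}q^{i-j}\,\ch(\barS^iE\otimes\barS^jE)
=\Gamma\prod_{h=1}^n(1+z_h^p)
=\sum_{\mu}\sum_{s=0}^n\kappa_\mu\,\ch L(\mu+p\omega_s).$$
The simple characters on the right are distinct. So it is enough to show that
$\kappa_\beta\neq0$ for $\beta=(p-2)^kab$.

The partitions $\mu\geq\beta$ with $\mu_1\leq p-2$ are
$$\mu(t)=(p-2)^k(a+t)(b-t),\qquad 0\leq t\leq\min(b,p-2-a).$$
By (F2), the weight $\mu(t')$ has multiplicity one in $L(\mu(t))$ when
$t'\leq t$. Comparing the coefficients of $z^{\mu(0)}$ and $z^{\mu(1)}$ in
$\Gamma$ therefore gives
$$[a+1][b+1]=\sum_{t\geq0}\kappa_{\mu(t)},\qquad
[a+2][b]=\sum_{t\geq1}\kappa_{\mu(t)}.$$
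(If $b=0$ or $a=p-2$, both sides of the second equation are zero.) Thus
$\kappa_\beta=[a+1][b+1]-[a+2][b]=[a-b+1]$. This is nonzero because
$0<a-b+1<p$.
\end{proof}

We turn to necessary conditions. A {\it triple} is a sequence $I=(i_1,i_2,i_3)$
with $1\leq i_1<i_2<i_3\leq n$. We write $J\leq I$ if $j_r\leq i_r$ for
$r=1,2,3$. Let $e_{ij}\in\mathfrak{gl}_n(K)$ be the matrix units. Fix any three
vectors $w_r=\sum_hw_{rh}e_h\in E$, $r=1,2,3$. For $u\in K$ define elements of
the enveloping algebra by
\begin{align*}
X_{r,j}(u)&=\sum_{h=1}^nw_{rh}(e_{hj}+u\delta_{hj}),\\
C_I(u)&=\sum_{\pi\in{\rm Sym}(3)}\sgn(\pi)\,
X_{\pi1,i_1}(u+2)\,X_{\pi2,i_2}(u+1)\,X_{\pi3,i_3}(u).
\end{align*}

\begin{lemma}\label{capelli}
For all triples $I$ and $J$, the element $C_I(0)$ annihilates $A_0$ and the
element $C_J(-1)C_I(0)$ annihilates $A_1$.
\end{lemma}

\begin{proof}
We regard $A_c$ as an algebra, and let $\alpha,\beta,\gamma$ run over its $2+c$
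tensor factors. For $w\in E$ let $w^{(\alpha)}$ be the copy of $w$ in factor
$\alpha$. Let $\partial_j^{(\alpha)}$ be the derivative with respect to
$e_j^{(\alpha)}$, taken from the left in the exterior factor. Then $X_{r,j}(0)$
acts on $A_c$ as the derivation
$\sum_\alpha w_r^{(\alpha)}\partial_j^{(\alpha)}$, which sends $w_s^{(\alpha)}$
to $w_{sj}w_r^{(\alpha)}$. Let $D\subseteq A_c$ be the span of the elements
$$d_{\alpha\beta\gamma}=\sum_{\pi\in{\rm Sym}(3)}\sgn(\pi)\,
w_{\pi1}^{(\alpha)}w_{\pi2}^{(\beta)}w_{\pi3}^{(\gamma)}.$$

\medskip

{\it Step 1.} We have $C_I(0)A_c\subseteq DA_c$.

Let $\xi_1,\xi_2,\xi_3$ be a basis of $K^3$. On the ordinary tensor product
$\tbw(K^3)\otimes A_c$ consider the operators
$$\eta_\alpha=\sum_r\xi_r\otimes w_r^{(\alpha)},\qquad
\Omega_j(u)=\sum_r\xi_r\otimes X_{r,j}(u),$$
where $\xi_r$ and $w_r^{(\alpha)}$ act by left multiplication. Then
$\Omega_j(0)=\sum_\alpha\eta_\alpha\partial_j^{(\alpha)}$. Moreover
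\begin{align*}
\Omega_j(u)\eta_\alpha
&=\sum_{r,s}\xi_r\xi_s\otimes
\bigl(w_s^{(\alpha)}X_{r,j}(u)+w_{sj}w_r^{(\alpha)}\bigr)\\
&=-\eta_\alpha\Omega_j(u)+\eta_\alpha\sum_sw_{sj}\xi_s
=-\eta_\alpha\Omega_j(u-1).
\end{align*}
Expanding the factors from right to left and moving each $\eta$ to the left, we
get the Capelli identity
$$\Omega_{i_1}(2)\Omega_{i_2}(1)\Omega_{i_3}(0)
=-\sum_{\alpha,\beta,\gamma}\eta_\gamma\eta_\beta\eta_\alpha\,
\partial_{i_1}^{(\alpha)}\partial_{i_2}^{(\beta)}\partial_{i_3}^{(\gamma)}.$$
The left side is $\xi_1\xi_2\xi_3\otimes C_I(0)$, and
$\eta_\gamma\eta_\beta\eta_\alpha=\xi_1\xi_2\xi_3\otimes d_{\gamma\beta\alpha}$.
This proves Step 1.

\medskip

{\it Step 2.} We have $D=0$ if $c=0$, and $D^2=0$ if $c=1$.

Both $\eta_1$ and $\eta_2$ have square zero and anticommute with every
$\eta_\alpha$. So $D=0$ if $c=0$, while for $c=1$ the space $D$ is spanned by
$d_{123}$, $d_{133}$, $d_{233}$, $d_{333}$. Write $x_r,y_r,\theta_r$ for
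$w_r^{(1)},w_r^{(2)},w_r^{(3)}$. Any product of four of the $\theta_r$ is zero.
The element $d_{123}$ is linear in the $\theta_r$ with central coefficients, so
$d_{123}^2=0$. It remains to multiply $d_{123}$ by the central elements
$d_{133}$ and $d_{233}$. We have
$d_{133}=2(x_1\theta_2\theta_3+x_2\theta_3\theta_1+x_3\theta_1\theta_2)$, so
$$d_{123}d_{133}=2\det(x,y,x)\,\theta_1\theta_2\theta_3=0,$$
and in the same way $d_{123}d_{233}=0$.

\medskip

{\it Step 3.} Conclusion.

The assertion about $A_0$ follows from Steps 1 and 2. Let $c=1$. Each
$d=d_{\alpha\beta\gamma}$ is an alternating trilinear function of
$w_1,w_2,w_3$, so the derivation $X_{r,j}(0)$ sends $d$ to $w_{rj}d$. Hence
$X_{r,j}(u)\,d=d\,X_{r,j}(u+1)$ as operators, and therefore
$C_J(-1)\,d=d\,C_J(0)$. Using Step 1 twice and then Step 2, we obtain
\[C_J(-1)C_I(0)A_1\subseteq C_J(-1)DA_1=DC_J(0)A_1\subseteq D^2A_1=0.\qedhere\]
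\end{proof}

For a triple $I$ and $\lambda\in\mathbb Z^n$ we put
$$f_I(\lambda)=(\lambda_{i_1}+2)(\lambda_{i_2}+1)\lambda_{i_3}\in K.$$

\begin{proposition}\label{cong}
(i) If $\lambda$ is good then $f_I(\lambda)=0$ for all triples $I$.

(ii) If $\lambda$ is $(2,1)$-good then $f_J(\lambda-\omega_n)f_I(\lambda)=0$ for
all triples $J\leq I$.
\end{proposition}

\begin{proof}
Given $J\leq I$ (in (i) take $J=I$), choose
$$w_r=e_{j_r}+e_{j_r+1}+\cdots+e_{i_r},\qquad r=1,2,3.$$
Let $v$ be a highest weight vector of $L(\lambda)$. Let $v^*$ be the linear form
with $v^*(v)=1$ that vanishes on the other weight spaces. Then $e_{hi}v=0$ for
$h<i$ and $v^*e_{hj}=0$ for $h>j$. Consequently
\begin{align*}
X_{r,i_s}(u)v&=0\quad(r<s),& X_{s,i_s}(u)v&=(\lambda_{i_s}+u)v,\\
v^*X_{r,j_s}(u)&=0\quad(r>s),& v^*X_{s,j_s}(u)&=(\lambda_{j_s}+u)v^*.
\end{align*}
Reading the factors of $C_I(0)v$ from the right, and those of $v^*C_J(-1)$ from
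the left, we see that only the identity permutation contributes. Thus
$$C_I(0)v=f_I(\lambda)v,\qquad v^*C_J(-1)=f_J(\lambda-\omega_n)v^*.$$
An element of the enveloping algebra that annihilates $A_c$ annihilates its
composition factors. So Lemma \ref{capelli} gives $C_I(0)v=0$ in (i), and
$v^*C_J(-1)C_I(0)v=0$ in (ii).
\end{proof}

We now solve these congruences.

\begin{proposition}\label{special}
For a restricted partition $\mu$ the following are equivalent:

(i) $\mu$ is special;

(ii) $f_I(\mu)=0$ for all triples $I$;

(iii) $\mu$ is a beginning term, or $\mu=(p-1)^ka+(p-1)^lb$ with $k,l\geq0$ and
$0\leq a,b\leq p-1$.
\end{proposition}

\begin{proof}
Proposition \ref{cong} shows that (i) implies (ii). The partition $(p-1)^ka$ is
the highest weight of $\barS^{k(p-1)+a}E$. Together with (F1) and Lemma
\ref{exist}, this shows that (iii) implies (i).

Assume (ii), with $\mu\neq0$ of length $\ell$. Put $a=\mu_\ell$, so that
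$0<a<p$. If $\mu_i\equiv-1$ for all $i<\ell$ then $\mu=(p-1)^{\ell-1}a$.
Otherwise let $i<\ell$ be maximal with $\mu_i\not\equiv-1$. The triples
$(h,i,\ell)$ show that $\mu_h\equiv-2$ for all $h<i$. Since $\mu$ is restricted,
the entries strictly between positions $i$ and $\ell$ equal $p-1$, and
$\mu_i\leq2p-2$. If $\mu_i\leq p-2$ then $i=\ell-1$ and
$\mu=(p-2)^{i-1}\mu_i\,a$ is a beginning term. If $\mu_i\geq p$ then
$\mu_h=2p-2$ for $h<i$, and $\mu=(p-1)^{\ell-1}a+(p-1)^{i-1}(\mu_i-p+1)$.
\end{proof}

\begin{lemma}\label{column}
Let $\lambda$ be restricted, with $f_J(\lambda-\omega_n)f_I(\lambda)=0$ for all
triples $J\leq I$. Then $\lambda=\mu+\omega_s$ for some restricted special
partition $\mu$ and some $s\geq0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $\lambda$. In this proof we consider only triples
with entries at most $\ell$. Call $T$ {\it active} for $\nu\in\mathbb Z^n$ if
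$f_T(\nu)\neq0$. This imposes a separate condition on each entry of $T$. It is
enough to find $s\leq\ell$ such that $\mu=\lambda-\omega_s$ is a partition with
no active triple. Indeed $\mu$ is then restricted, and it satisfies Proposition
\ref{special}(ii) because $\mu_t=0$ for $t>\ell$.

If $\lambda$ has no active triple take $s=0$, and if $\lambda-\omega_\ell$ has
none take $s=\ell$. Suppose that both have one. The active triples for a given
weight are closed under entrywise maximum and minimum. So there is a greatest
triple $I$ active for $\lambda$ and a least triple $J$ active for
$\lambda-\omega_\ell$. By hypothesis $J\not\leq I$. Let $r$ be maximal with
$j_r>i_r$, and put $s=i_r$.

We have $s+1\leq j_r\leq\ell$, and $j_r<j_{r+1}\leq i_{r+1}$ if $r<3$. So
replacing $i_r$ by $s+1$ in $I$ gives a triple. It is greater than $I$, hence not
active for $\lambda$. Thus $\lambda_{s+1}\neq\lambda_s$, and
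$\mu=\lambda-\omega_s$ is a partition.

Suppose that $T$ is active for $\mu$. If $t_r\leq s$ then
$(t_1,\ldots,t_r,j_{r+1},\ldots,j_3)$ is active for $\lambda-\omega_\ell$, and
$t_r<j_r$ contradicts the choice of $J$. If $t_r>s$ then
$(i_1,\ldots,i_{r-1},t_r,\ldots,t_3)$ is active for $\lambda$, and $t_r>i_r$
contradicts the choice of $I$.
\end{proof}

\begin{proposition}\label{digits}
(i) If $\lambda$ is good then $\lambda^0$ is special. If also
$\lambda^0_1\leq p-2$ then $\lambda^0$ is a beginning term.

(ii) If $\lambda$ is $(2,1)$-good then $\lambda^0$ is special or an end term. If
also $\lambda^0_1\leq p-1$ then $\lambda^0$ is a beginning or middle term.
\end{proposition}

\begin{proof}
The entries of $\lambda$ and $\lambda^0$ are congruent, so the equations of
Proposition \ref{cong} pass from $\lambda$ to $\lambda^0$. The first assertions
now follow from Proposition \ref{special} and Lemma \ref{column}.

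By Proposition \ref{special}(iii), a restricted special partition $\mu$ with
$\mu_1\leq p-2$ is a beginning term. This completes (i). In (ii), write
$\lambda^0=\mu+\omega_s$ as in Lemma \ref{column}. If $\mu_1\leq p-2$ we are
done. Otherwise $\mu_1=p-1$ and $s=0$. Then Proposition \ref{special}(iii) gives
$\lambda^0=(p-1)^ka$ with $0<a<p$, and this is $(p-2)^k(a-1)+\omega_{k+1}$.
\end{proof}

\section{The good partitions}

\begin{definition}
A primitive string is either a single restricted special partition $\alpha^0$
(and then $m=0$), or a sequence $\alpha^0,\ldots,\alpha^m$, with $m>0$, made up
of a beginning term, $m-1$ middle terms and an end term, in this order. The
partition $\alpha^0+p\alpha^1+\cdots+p^m\alpha^m$ is then called primitive of
index $m$. A partition is standard if it can be written
$$\lambda=\lambda(0)+p^{m_0+1}\lambda(1)+\cdots
+p^{m_0+\cdots+m_{k-1}+k}\lambda(k),\eqno(*)$$
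with $k\geq0$ and each $\lambda(i)$ primitive of index $m_i$.
\end{definition}

These are the primitive and standard partitions of \cite{DG1}. Proposition
\ref{special}(iii) makes the definition explicit and shows that it does not
depend on $n$. All members of a primitive string are restricted. So an
expression $(*)$ is the same thing as a way of cutting a sequence of digits
$\lambda^0,\ldots,\lambda^N$, containing all the nonzero digits of $\lambda$,
into consecutive primitive strings.

\begin{lemma}\label{unique}
A nonzero standard partition has just one expression $(*)$ with
$\lambda(k)\neq0$.
\end{lemma}

\begin{proof}
End terms are nonzero, so the condition $\lambda(k)\neq0$ says that $\lambda^N$
is the last nonzero digit. In any cutting of $\lambda^0,\ldots,\lambda^m$ the
last string is forced. If $\lambda^m$ is special, it is not an end term and must
stand alone. If not, the string starts at the nearest beginning term to the left
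of $\lambda^m$, because middle terms are not beginning terms. Remove this string
and use induction on $m$.
\end{proof}

\begin{theorem}\label{main}
The good partitions are exactly the standard partitions.
\end{theorem}

\begin{proof}
Let $\alpha^0,\ldots,\alpha^m$ be a primitive string with $m>0$. Write
$\alpha^i=\beta^i+\omega_{s_i}$, where $s_0=0$, the partitions
$\beta^0,\ldots,\beta^{m-1}$ are beginning terms and $\beta^m$ is special. Then
$$\sum_{i=0}^mp^i\alpha^i
=\sum_{i=0}^{m-1}p^i(\beta^i+p\omega_{s_{i+1}})+p^m\beta^m,$$
and each $\beta^i+p\omega_{s_{i+1}}$ is special by Lemma \ref{exist}. It follows
that every standard partition is a finite sum $\sum_ip^i\sigma^i$ with all
$\sigma^i$ special. Such a sum is good, by repeated use of Lemma \ref{carry}(i).

Conversely, let $\lambda$ be good and put
$\lambda^{(i)}=\lambda^i+p\lambda^{i+1}+\cdots$. By Lemma \ref{carry}(ii) every
$\lambda^{(i)}$ is $(2,1)$-good. We show by induction on $m$ that
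$\lambda^0,\ldots,\lambda^m$ can be cut into primitive strings. It suffices to
find one primitive string $\lambda^g,\ldots,\lambda^m$ with $0\leq g\leq m$,
since the digits before it are covered by induction.

If $\lambda^m$ is special, take $g=m$. Otherwise Proposition \ref{digits} shows
that $\lambda^m$ is an end term and that $\lambda^{(m)}$ is not good. As
$\lambda^{(0)}$ is good, there is a largest $h<m$ with $\lambda^{(h)}$ good. None
of $\lambda^{(h+1)},\ldots,\lambda^{(m)}$ is good, so Lemma \ref{carry}(ii) gives
$$\lambda^h_1\leq p-2,\qquad\lambda^i_1\leq p-1\quad(h<i<m).$$
By Proposition \ref{digits}, the digit $\lambda^h$ is a beginning term and each
$\lambda^i$ with $h<i<m$ is a beginning or middle term. Take $g<m$ maximal such
that $\lambda^g$ is a beginning term. Then $\lambda^g,\ldots,\lambda^m$ is a
primitive string.
\end{proof}

By (F3), the expression $(*)$ corresponds to a tensor factorisation of
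$L(\lambda)$. Theorem \ref{main} and Lemma \ref{unique} therefore give the
result in its form for modules.

\begin{theorem}
The composition factors of the $\GL_n(K)$-module $S(E)\otimes S(E)$ are exactly
the modules
$$L(\lambda(0))\otimes L(\lambda(1))^{F^{m_0+1}}\otimes\cdots\otimes
L(\lambda(k))^{F^{m_0+\cdots+m_{k-1}+k}},$$
where $k\geq0$ and each $\lambda(i)$ is a primitive partition of index $m_i$
with at most $n$ parts. Each nontrivial composition factor has just one such
expression with $\lambda(k)\neq0$.
\end{theorem}

\end{document}
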